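\documentclass[pra,aps,twocolumn]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\etal}{{\it et al.}}

\begin{document}

\title{Controlled equation of state for quasi-one-dimensional Bose gases via a derived stochastic Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A one-dimensional stochastic Gross-Pitaevskii equation is derived whose equilibrium state reproduces the thermodynamics of a weakly interacting three-dimensional Bose gas in a harmonic waveguide, at any fixed $k_BT/\hbar\omega_\perp$. It contains no cutoff or fitted parameter. Up to a logarithm, it gives the chemical potential at given density with an error of order $(a/l_\perp)^2\hbar\omega_\perp$, uniformly from the thermal gas, through the quasi-condensate crossover, to swollen clouds with $\mu>\hbar\omega_\perp$. At the crossover, the relative error in the density and its variance at given $\mu$ is of order $(a/l_\perp)^{4/3}$. It is of order $(a/l_\perp)^{1/3}$ for the modified Yang-Yang model and for the scheme of Cockburn \etal\ [Phys. Rev. A {\bf 84}, 023613 (2011)], neither of which is defined for $\mu\geq\hbar\omega_\perp$. The terms missing from these models at the crossover are obtained in closed form.
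\end{abstract}

\maketitle

\section{Introduction}

Tightly confined atomic gases allow the models of low-dimensional many-body physics to be tested quantitatively \cite{Bloch}. A weakly interacting one-dimensional (1D) Bose gas has no phase transition. It passes smoothly from a nearly ideal gas to a quasi-condensate, in which density fluctuations are suppressed while the phase still fluctuates \cite{Petrov}. Atom chip experiments have followed this crossover through {\it in situ} density profiles \cite{Trebbia,Amerongen} and atom number fluctuations \cite{Armijo10,Armijo11}. In these experiments $k_BT$, and sometimes the chemical potential $\mu$, are comparable to the transverse level spacing $\hbar\omega_\perp$, so a strictly 1D theory is insufficient.

Two hybrid descriptions are in common use. The modified Yang-Yang (MYY) model \cite{Amerongen} treats the transverse ground state with the exact 1D thermodynamics \cite{YY} and adds the excited states as ideal gases. Cockburn, Gallucci and Proukakis \cite{CGP} kept these ideal gases, but described the ground state with a stochastic Gross-Pitaevskii equation (SGPE) \cite{Stoof,Gardiner}. They included transverse swelling heuristically, through a variational zero-temperature equation of state \cite{Gerbier}. Both descriptions fit the data well once $\mu$ is adjusted. However, both omit the interactions of the transversely excited atoms, and neither comes with an error estimate.

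Later work has addressed parts of this problem. Projected classical-field theories have been applied in one \cite{Davis,Bradley} and three \cite{Garrett} dimensions, and the choice of their cutoff has been analyzed \cite{Deuar}. For the strictly 1D gas, Bastianello \etal\ \cite{Bastianello} obtained systematic quantum corrections to the classical field by integrating out the nonzero Matsubara frequencies; this is the closest precedent for our method. At zero temperature, virtual transverse excitations are known to renormalize the coupling \cite{Olshanii} and to generate a three-body attraction \cite{Muryshev}, and the beyond-mean-field energy has been followed through the dimensional crossover \cite{Ilg}. We know of no controlled equation of state that covers the quasi-condensate and dimensional crossovers together.

In this paper, we derive one from the three-dimensional (3D) Hamiltonian. The only small parameter is the ratio of the scattering length $a$ to the transverse oscillator length $l_\perp$. We proceed by (i) reducing the gas near the crossover to a 1D classical field, using the matching technique of thermal field theory \cite{Braaten,Arnold,Beneke}, and (ii) constructing a single nonlinearity that agrees with this reduction and with perturbation theory on both sides of the crossover. The error estimates are asymptotic orders obtained by power counting, as is usual for dilute gases, and are not mathematically rigorous bounds.

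Section~II defines the model and states its accuracy, which is derived in Sec.~III. Section~IV compares the resulting densities and fluctuations with those of earlier models, and Sec.~V concludes.

\section{Methodology}

Our starting point is a gas of repulsive bosons, harmonically confined in the transverse plane and uniform along $z$. A weak axial trap can be included in the local density approximation, $\mu\to\mu-V(z)$. We set $\hbar=m=\omega_\perp=k_B=1$, measure $\mu$ from the transverse zero-point energy, and write $g=2a$. The Euclidean action is
\begin{equation}
S=\int_0^{1/T}\!\!d\tau\!\int\! d^3r\left[\Psi^*\big(\partial_\tau-\tfrac12\partial_z^2+h-\mu\big)\Psi+\pi g|\Psi|^4\right].
\label{action}
\end{equation}
Here $h=\frac12(-\nabla_\perp^2+r^2)-1$, with $r$ the transverse radius. Its eigenstates form shells of energy $j=0,1,\dots$ and degeneracy $j+1$, and its ground state is $\phi_0=e^{-r^2/2}/\sqrt\pi$.

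We require the pressure $P=T\ln Z/L$, where $L$ is the axial length. It gives the linear density and the number fluctuations in a pixel of length $\Delta$, taken to be much longer than the density correlation length:
\begin{equation}
n=\partial_\mu P,\qquad
\langle\delta N^p\rangle=\Delta\,T^{p-1}\partial_\mu^pP\quad(p=2,3).
\label{moments}
\end{equation}
Throughout, $g\to0$ with $T>0$ fixed and $\mu$ in a fixed bounded interval. The quasi-condensate crossover then occupies the window $|\mu|\lesssim\delta^2$, where
\begin{equation}
\delta=(gT)^{1/3}.
\end{equation}

{\em Quasi-condensate modes -} For a linear density $\rho$, let $s=g\rho$. The transverse Gross-Pitaevskii energy per unit length is $\mathcal E(s)/g$, with \cite{Menotti}
\begin{equation}
\mathcal E(s)=\min_{\int u^2d^2r=s}\int\left(u\,h\,u+\pi u^4\right)d^2r .
\end{equation}
The minimizer obeys $(h+M)u=\mu_0u$, where $M=2\pi u^2$ and $\mu_0(s)=\mathcal E'(s)$. The speed of sound is $c(s)=\sqrt{s\mu_0'(s)}$.

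At small $s$ we expand in the radial states $\phi_i=L_i(r^2)\phi_0$, where $L_i$ is a Laguerre polynomial. These have energy $2i$ and overlap $2\pi\int\phi_0^3\phi_i\,d^2r=2^{-i}$. Perturbation theory gives the known result \cite{Muryshev}
\begin{align}
u&=\sqrt s\Big[\phi_0-s\sum_{i\ge1}\frac{2^{-i}}{2i}\phi_i+O(s^2)\Big],\label{uexp}\\
\mathcal E&=\tfrac12s^2-\kappa s^3+O(s^4),\qquad \kappa=\tfrac12\ln\tfrac43 .
\label{Eexp}
\end{align}

The squared Bogoliubov energies $E_\alpha^2(k)$ are the eigenvalues of $\mathcal L_k(\mathcal L_k+2M)$, where $\mathcal L_k=k^2/2+h+M-\mu_0$. At large $k$, $E_\alpha-k^2/2$ tends to an eigenvalue $\epsilon_\alpha$ of $h+2M-\mu_0$. The Bogoliubov free energy per unit length is
\begin{equation}
\begin{split}
\Omega(s)=\lim_{J\to\infty}\bigg\{&\sum_{\epsilon_\alpha\le J}\int\frac{dk}{2\pi}\Big[\tfrac12\big(E_\alpha-\tfrac12k^2-\epsilon_\alpha\big)\\
+T\ln&\big(1-e^{-E_\alpha/T}\big)\Big]+\frac{\sqrt{2J}}{8\pi}\int M^2d^2r\bigg\}.
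\end{split}
\label{Omega}
\end{equation}
The last term is the usual contact-interaction counterterm, $\int M^2d^2r\int d^3p/[(2\pi)^3\,2p^2]$, restricted to $p_\perp^2/2\le J$. A 1D classical field generates a part $Tc$ of $\Omega$ by itself (Sec.~III\,A). We therefore define
\begin{equation}
W(s)=\Omega(s)-Tc(s).
\end{equation}

{\em Thermal modes -} In the ideal gas, one state of shell $j$ has pressure $p_j=(T/\lambda)\,{\rm g}_{3/2}[e^{(\mu-j)/T}]$ and density $n_j=\partial_\mu p_j$. Here $\lambda=\sqrt{2\pi/T}$ and ${\rm g}_{3/2}$ is a Bose function. A free classical field has pressure $-T\sqrt{-2\mu}$, which we subtract to avoid double counting:
\begin{equation}
\begin{gathered}
\nu_0=n_0-\frac{T}{\sqrt{-2\mu}},\qquad \nu_j=n_j\quad(j\ge1),\\
P_b=\sum_{j\ge0}(j+1)p_j+T\sqrt{-2\mu},\qquad n_b=\partial_\mu P_b,\\
N_i=\sum_{j\ge i}\nu_j,\qquad Q=\sum_{i\ge0}N_i^2 .
\end{gathered}
\label{bath}
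\end{equation}
The subtraction removes the branch point at $\mu=0$, so these functions continue analytically to all real $\mu<1$. In particular, $\nu_0(0)=\zeta(1/2)/\lambda$ and $\nu_0'(0)=\zeta(-1/2)/(\lambda T)$.

{\em Stochastic equation -} Let $\rho=|\psi|^2$, $s=g\rho$ and $y=\mu-\mu_0(s)$. We define the potential
\begin{equation}
\begin{split}
U(\rho)={}&\frac{\mathcal E(s)}{g}-\mu\rho+W(s)\\
&+R(y,s)-R(0,s)+gQ(y),
\end{split}
\label{U}
\end{equation}
where
\begin{equation}
R(y,s)=-P_b(y)+s\,[2N_0(y)-n_b(y)].
\end{equation}
The thermal functions are thus evaluated at the fluctuating chemical potential $y$, which stays close to zero inside a quasi-condensate however large $\mu$ is. For $y>1/2$ they may be continued in any smooth, bounded way. Likewise, $U$ may be given any confining form at $s$ far above its equilibrium value. Both regions have a weight exponentially small in $1/g$.

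The corresponding SGPE is
\begin{equation}
i\partial_t\psi=(1-i\gamma)\left[-\tfrac12\partial_z^2+U'(|\psi|^2)\right]\psi+\eta,
\label{SGPE}
\end{equation}
with $\gamma>0$ and complex Gaussian noise obeying $\langle\eta^*(z,t)\eta(z',t')\rangle=2\gamma T\delta(z-z')\delta(t-t')$. Its stationary distribution is proportional to $\exp\{-T^{-1}\int dz\,[\frac12|\partial_z\psi|^2+U]\}$. This has a continuum limit in 1D, so no cutoff needs to be chosen.

The equilibrium state can also be found without simulation. By the transfer operator method \cite{Scalapino,Castin}, its pressure is $P_*=-\varepsilon_0$, where $\varepsilon_0$ is the lowest eigenvalue of $-\frac12T^2\nabla_\psi^2+U$ in the complex $\psi$ plane. In radial form,
\begin{equation}
-2T^2\frac{d}{d\rho}\Big(\rho\frac{dv}{d\rho}\Big)+U(\rho)\,v=\varepsilon\,v ,
\label{transfer}
\end{equation}
with $v$ regular at $\rho=0$. Writing $\mathcal N(\rho)=-\partial_\mu U$, first- and second-order perturbation theory give
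\begin{equation}
\partial_\mu P_*=\mathcal N_{00},\quad
\partial_\mu^2P_*=(\partial_\mu\mathcal N)_{00}+2\sum_{i>0}\frac{|\mathcal N_{i0}|^2}{\varepsilon_i-\varepsilon_0},
\label{obs}
\end{equation}
in terms of matrix elements between the normalized eigenfunctions. The physical density is therefore the average of $\mathcal N$, rather than of $|\psi|^2$.

In summary, $\mathcal E$ and $\Omega$ are tabulated once for each temperature, and each $\mu$ then requires one ordinary differential equation. Our main result is that the pressure of the 3D quantum gas satisfies
\begin{equation}
\partial_\mu^p(P-P_*)=O\!\left(\frac{g^2n}{\Lambda^p}\right),\qquad \Lambda=\max(|\mu|,\delta^2),
\label{main}
\end{equation}
for $p=0,1,2,3$, uniformly in $\mu$ and up to a factor $\ln(1/g)$. In every regime $\partial_\mu n\sim n/\Lambda$. Hence $\mu(n,T)$ has an error $O(g^2)$ at all densities in this range. The relative errors of $n$ and $\langle\delta N^2\rangle$ are $O(g^{4/3})$ at the crossover and $O(g^2)$ at fixed $\mu\neq0$.

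\section{Comparison to the three-dimensional theory}

We compare $P_*$ with $P$ in three overlapping regimes and then combine the estimates. Effective-range and genuine three-body effects add terms of order $g^3\rho^2=gs^2$ and $g^4\rho^3=gs^3$, the latter with a logarithm \cite{Wu}. These lie within the error $g^2n\sim gs$ of Eq.~\eqref{main}, and we leave the logarithm implicit from now on.

\subsection{Quasi-condensate regime}

Let $\mu>0$ be fixed. Rescaling $\Psi$ by $g^{-1/2}$ makes $S$ proportional to $1/g$, so that $g$ counts loops. Although there is no true condensate, the loop expansion of the pressure is infrared finite in density-phase variables \cite{Popov,Mora}. Its first two terms are
\begin{equation}
-P=\frac{\mathcal E(s)-\mu s}{g}+\Omega(s)+O(g),\qquad \mu_0(s)=\mu.
\label{outer}
\end{equation}

In the model, the leading part of $U$ has a ring of minima at the same $s$, where $y=0$. Its curvature in the variable $|\psi|$ is $4s\mu_0'=4c^2$. The radial zero-point energy of the transfer operator is therefore $Tc$. Anharmonic and centrifugal corrections are $O(g)$, as are $\langle y\rangle$ and $\langle y^2\rangle$, so the second line of Eq.~\eqref{U} contributes only $O(g)$. Thus
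\begin{equation}
-P_*=\frac{\mathcal E(s)-\mu s}{g}+Tc(s)+W(s)+O(g),
\label{outermodel}
\end{equation}
and $P-P_*=O(g)$.

\subsection{Crossover regime}

For $|\mu|\ll1$, the only soft mode is the zero-frequency component $\psi(z)$ of the transverse ground state, at wavenumbers $|k|\ll1$. All other propagators $\mathcal G_j=(-i\omega_n+k^2/2+j-\mu)^{-1}$ stay finite as $k,\mu\to0$, and can be treated perturbatively.

We use the standard matching procedure \cite{Braaten,Arnold,Beneke}, in which $P$ is expressed as the pressure of a classical field $\psi$ with local vertices. These vertices are the diagrams of Eq.~\eqref{action} that cannot be split by cutting one soft line, expanded in $\mu$ and in the external momenta before integration. Loop integrals are taken as finite parts at $k=0$, as in dimensional regularization. This removes the terms odd in $\sqrt{-2\mu}$, which the fluctuations of $\psi$ restore. A closed loop of $\mathcal G_j$ thus gives $\nu_j$. The ground mode at $\omega_n=0$ is retained inside loops, since it can carry a large momentum.

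{\em Power counting -} A vertex obtained from $\ell$ loops is proportional to $g^{\ell-1}$. Suppose that it contains $2d_1$ factors of $\sqrt g\,\psi$ or $\sqrt g\,\psi^*$, together with $2d_2$ derivatives and $d_3$ powers of $\mu$. In the crossover, $s\sim\partial_z^2\sim\mu\sim\delta^2$ and $g\sim\delta^3$. The vertex is then of order $\delta^w$, with
\begin{equation}
w=3(\ell-1)+2(d_1+d_2+d_3).
\end{equation}
The terms $\frac12|\partial_z\psi|^2-\mu\rho+\frac12g\rho^2$ have $w=1$ and must be treated exactly. Each insertion of another field-dependent vertex costs a relative factor $\delta^{w-1}$. The remaining vertices with $w\le4$ are as follows.

(i) For $\ell=0$, a tree with an internal line has at least six external legs. The first such vertex is $-\kappa g^2\rho^3$, with $w=3$. Its derivative and $\mu$ corrections, and all larger trees, have $w\ge5$.

(ii) For $\ell=1$, the vacuum term is $-P_b(\mu)$. The only two-leg diagram is the tadpole, which is independent of momentum. The four-leg diagrams give a term $bs^2$, with $w=4$. All other terms have $w\ge6$.

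(iii) For $\ell=2$, the vacuum term is the Hartree-Fock energy of the thermal modes, with $w=3$. Terms containing $\psi$ have $w\ge5$, and all terms with $\ell\ge3$ have $w\ge6$.

{\em Transverse sums -} The coefficients follow from the Mehler kernel, which is the sum of the shell projectors weighted by $q^j$:
\begin{equation}
K_q({\bf r},{\bf r}')=\frac{\exp\!\big[-\frac{\theta}{4}|{\bf r}+{\bf r}'|^2-\frac{1}{4\theta}|{\bf r}-{\bf r}'|^2\big]}{\pi(1-q^2)},
\end{equation}
where $\theta=(1-q)/(1+q)$. Let $I(r)=2\pi\phi_0^2=2e^{-r^2}$, and write $K_q(r)$ for the diagonal. Gaussian integration over the transverse plane, together with $\int_0^\infty e^{-\sigma\xi}L_i(\xi)d\xi=(\sigma-1)^i/\sigma^{i+1}$, gives
\begin{gather}
2\pi\!\int K_q(r)K_{q'}(r)=\frac{1}{(1-q)(1-q')(1-qq')},\label{S1}\\
\int I(r)L_i(r^2)K_q(r)=2^{-i}(1-q)^{i-1},\label{S2}\\
\iint I(r)I(r')K_q({\bf r},{\bf r}')K_{q'}({\bf r}',{\bf r})=\frac{4}{4-(q+q')^2}.\label{S3}
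\end{gather}

Equation~\eqref{S2} with $i=0$ shows that the diagonal elements of $I$ sum to one in every shell. The tadpole is therefore $2sN_0(\mu)$. The coefficient of $q^jq'^{j'}$ in Eq.~\eqref{S1} is $\min(j,j')+1$. The two-loop vacuum term is therefore
\begin{equation}
g\sum_{j,j'}[\min(j,j')+1]\,\nu_j\nu_{j'}=gQ(\mu).
\label{HF}
\end{equation}

To find $b$, we expand the fluctuation determinant in the mean field. By Eq.~\eqref{uexp}, this field is $M=sI\,[1-s\sum_{i\ge1}2^{-i}L_i/i+O(s^2)]$. Through second order the determinant gives
\begin{equation}
2\,{\rm Tr}\,\mathcal GM-2\,{\rm Tr}\,\mathcal GM\mathcal GM-\tfrac12{\rm Tr}\,\mathcal GM\bar{\mathcal G}M,
\end{equation}
where the bar reverses the frequency and Tr includes $T\sum_n\int dk/2\pi$.

The $s^2$ part of the first trace is $-2s^2\sum_jA_j\nu_j$. By Eq.~\eqref{S2}, $\sum_jA_jq^j=\ln[4/(3+q)]/(1-q)$. In the other two traces, shells $j$ and $j'$ are coupled with the weight $B_{jj'}$ generated by Eq.~\eqref{S3}. Explicitly,
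\begin{equation}
A_j=\sum_{i>j}\frac{(-1)^{i+1}}{i\,3^i},\qquad
B_{jj'}=\frac{1}{2^{j+j'}}\binom{j+j'}{j}
\end{equation}
for even $j+j'$, while $B_{jj'}=0$ for odd $j+j'$.

With $f_j(k)=[e^{(k^2/2+j)/T}-1]^{-1}$, the two frequency sums are $(f_j-f_{j'})/(j'-j)$ and $(1+f_j+f_{j'})/(k^2+j+j')$. The weights with $j+j'=2i$ add up to one. The temperature-independent part of $b$ is thus $-\sum_{i\ge1}1/(4\sqrt{2i})$, which the counterterm in Eq.~\eqref{Omega} converts to a zeta function. Altogether,
\begin{equation}
\begin{split}
b={}&-\frac{\zeta(1/2)}{4\sqrt2}-2\sum_jA_j\nu_j\\
&-\sum_{j,j'}B_{jj'}\bigg[2\,\frac{\nu_j-\nu_{j'}}{j'-j}+{\rm f.p.}\!\int\frac{dk}{2\pi}\frac{f_j(k)}{k^2+j+j'}\bigg].
\end{split}
\label{b}
\end{equation}
Here all functions are evaluated at $\mu=0$, the quotient means $\nu_j'$ when $j=j'$, and f.p.\ denotes the finite part. The sums converge exponentially.

Through order $\delta^4$, the 3D gas is therefore equivalent to a classical field with kinetic energy $\frac12|\partial_z\psi|^2$ and potential
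\begin{equation}
\begin{split}
U_{\rm eff}={}&-\mu\rho+\tfrac12g\rho^2-\kappa g^2\rho^3\\
&+X(s,\mu)+bs^2+gQ(\mu),
\end{split}
\label{Ueff}
\end{equation}
where $X(s,\mu)=-P_b(\mu)+2sN_0(\mu)$.

{\em Matching -} We now show that $U$ reduces to $U_{\rm eff}$. For $\delta^2\ll\mu\ll1$, both Eq.~\eqref{outer} and the effective theory apply, and we may equate their $O(g^0)$ contributions to $-P$. The former gives $\Omega(s)$. The latter gives the one-loop vertices, evaluated at the minimum of the tree-level potential, plus the Gaussian fluctuations of $\psi$. As in Eq.~\eqref{outermodel}, these fluctuations contribute $Tc(s)$. The omitted tree vertices have $w\ge5$, so they change this by a relative amount $O(s^2)$. Since $c\simeq\sqrt s$,
\begin{equation}
W(s)=X\big(s,\mu_0(s)\big)+bs^2+O(s^{5/2}).
\label{Wexp}
\end{equation}

Next, $\mu_0=s+O(s^2)$, so Taylor expansion gives $X(s,y+\mu_0)=R(y,s)+s^2Y(y)+O(s^3)$ for some smooth function $Y$. Subtracting the same identity at $y=0$ and using Eq.~\eqref{Wexp}, we find
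\begin{equation}
\begin{split}
W(s)&+R(y,s)-R(0,s)\\
&=X(s,\mu)+bs^2+O\big(s^2|y|+s^{5/2}\big).
\end{split}
\label{match}
\end{equation}
Finally, $gQ(y)=gQ(\mu)+O(gs)$, and Eq.~\eqref{Eexp} supplies the first line of Eq.~\eqref{Ueff} up to $O(s^4/g)$. Every remainder has $w\ge5$. Hence $P-P_*=O(\delta^5)$ in the crossover.

{\em Checks -} Equation~\eqref{b} passes three independent tests. First, its vacuum term changes the coupling to $2a[1-\zeta(1/2)a/\sqrt2\,]$, which is Olshanii's result \cite{Olshanii} to this order.

Second, for $T\ll1$, virtual transverse excitation must act on the ground band as a local three-body force. The $A_0$ term gives $-4\kappa\nu_0$, and the terms coupling shell $0$ to an excited shell give $-5\kappa\nu_0$. Their sum is $-9\kappa\nu_0$, the required Hartree-Fock contraction of $-\kappa\rho^3$.

Third, Kohn's theorem \cite{Dobson} fixes the bottom of the two dipole branches at $E=1$ for all $s$. For $T\ll1$, where $k^2$ can be neglected in the denominators, the first shell must therefore drop out of the $s$ dependence of $W$. In Eq.~\eqref{Wexp} it contributes $(-2+2)\nu_1$ at order $s$. At order $s^2$ it contributes
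\begin{equation}
(-1+2-1)\,\nu_1'+\left[6\kappa-2A_1-\left(\tfrac13+2\kappa\right)-\tfrac13\right]\nu_1 ,
\end{equation}
which vanishes because $A_1=2\kappa-\frac13$.

\subsection{Thermal regime}

Let $\mu<0$ be fixed, so that $\rho=O(1)$. Equation~\eqref{match} did not require $\mu$ to be small, and it gives
\begin{equation}
U=-\mu\rho-P_b+g\left[\tfrac12\rho^2+2\rho N_0+Q\right]+O(g^2).
\end{equation}
At $g=0$, Eq.~\eqref{transfer} is a harmonic oscillator, with $\langle\rho\rangle=n_c=T/\sqrt{-2\mu}$ and $\langle\rho^2\rangle=2n_c^2$. Therefore
\begin{equation}
P_*=\sum_j(j+1)p_j-g\Big[(N_0+n_c)^2+\sum_{i\ge1}N_i^2\Big]+O(g^2).
\end{equation}
Since $\nu_0+n_c=n_0$, the interaction term is Eq.~\eqref{HF} with the full densities $n_j$. This is the exact first-order term of the 3D gas, and so $P-P_*=O(g^2)$.

\subsection{Uniform accuracy}

It remains to consider $\delta^2\ll|\mu|\ll1$. There, as in the crossover itself, Sec.~III\,B gives an expansion
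\begin{equation}
P-P_*\sim\sum_{w\ge5}\delta^wD_w(\mu/\delta^2).
\label{Dw}
\end{equation}
The functions $D_w$ are smooth, because they arise from perturbation theory about a nondegenerate ground state of the transfer operator. Their expansions at large argument are the terms of the perturbation series at fixed $\mu$. By scaling, a term of $\delta^wD_w$ proportional to $g^\sigma$ has the form
\begin{equation}
|\mu|^{w/2}\left(g/|\mu|^{3/2}\right)^{\sigma},
\label{term}
\end{equation}
which decreases with both $w$ and $\sigma$ in this range.

For $\mu>0$, Sec.~III\,A excludes all terms with $\sigma<1$. The largest remaining term is $g\mu$, while $n\sim\mu/g$. For $\mu<0$, Sec.~III\,C excludes all terms with $\sigma<2$. The largest remaining term is $g^2|\mu|^{-1/2}$, while $n\sim|\mu|^{-1/2}$. In the crossover, the error is $\delta^5$ and $n\sim1/\delta$.

In each case the error is $O(g^2n)$, and the estimates join onto those at fixed $\mu$. By Eqs.~\eqref{Dw} and \eqref{term}, each derivative with respect to $\mu$ costs at most a factor $1/\Lambda$. This completes the derivation of Eq.~\eqref{main}.

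\section{Comparison to earlier models}

\subsection{Density profiles}

In the crossover, our result can be evaluated without the Bogoliubov spectrum. Let $-F(x)$ be the lowest eigenvalue of
\begin{equation}
-2\frac{d}{d\xi}\,\xi\frac{d}{d\xi}+\mathcal V(\xi),\qquad \mathcal V=-x\xi+\tfrac12\xi^2,
\end{equation}
which is the scaling function of the usual 1D classical field \cite{Castin}. It behaves as $-\sqrt{-2x}$ for $x\to-\infty$ and as $x^2/2-\sqrt x$ for $x\to\infty$.

The three-body term requires $G(x)=\langle\xi^3\rangle$. We multiply the eigenvalue equation by $\xi v'$, $\xi v$ and $\xi^2v'$ in turn, where $v$ is the ground state, and integrate by parts. This gives
\begin{equation}
\langle\mathcal V+F+\xi\mathcal V'\rangle=0,\qquad
\langle3\xi(\mathcal V+F)+\xi^2\mathcal V'\rangle=1.
\end{equation}
Using $\langle\xi\rangle=F'$, we obtain
\begin{equation}
G=\tfrac25\left[1-3FF'+\tfrac83x\,(2xF'-F)\right].
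\end{equation}

In Eq.~\eqref{Ueff}, we now absorb the tadpole into the chemical potential and $bs^2$ into the coupling. The three-body term is needed only to first order. The result is
\begin{equation}
P=P_b(\mu)-gQ(\mu)+T\tilde\delta F(\tilde x)+\kappa gT^2G(\tilde x)+O(\delta^5),
\label{closed}
\end{equation}
where
\begin{equation}
\tilde\delta^{\,3}=gT(1+2bg),\qquad \tilde x=\frac{\mu-2gN_0(\mu)}{\tilde\delta^{\,2}}.
\end{equation}

\subsubsection{Comparison to work of van Amerongen \etal\ \cite{Amerongen}}

The MYY pressure is $P_{\rm YY}(\mu,g)+P_\perp$, where $P_{\rm YY}$ is the Yang-Yang pressure and $P_\perp=\sum_{j\ge1}(j+1)p_j$. The reduction of Sec.~III\,B also applies to $P_{\rm YY}$, provided that only the shell $j=0$ is kept. In that case $\kappa=0$, $N_0=\nu_0$ and $Q=\nu_0^2$. Only the $B_{00}$ term of Eq.~\eqref{b} survives, and it equals $-\nu_0'(0)$. Comparing the two versions of Eq.~\eqref{closed} gives the corrected MYY model
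\begin{equation}
\begin{split}
P={}&P_{\rm YY}(\mu-\Sigma,\,g_1)+P_\perp-g\Big(N_1^2+\sum_{i\ge1}N_i^2\Big)\\
&+\kappa gT^2G(\tilde x)+O(\delta^5),
\end{split}
\label{cMYY}
\end{equation}
with
\begin{equation}
\Sigma=2gN_1(\mu),\qquad g_1=g+2g^2[b+\nu_0'(0)].
\end{equation}

The leading correction is the mean field $\Sigma$ of the excited atoms. With $x=\mu/\delta^2$, it changes the density by
\begin{equation}
n-n_{\rm MYY}=-2N_1(0)F''(x)+O(\delta).
\label{dn}
\end{equation}
This is of relative order $g^{1/3}$, the same order as the excited-state density $n_\perp=\partial_\mu P_\perp$ that the MYY model includes. On the quasi-condensate side $F''\to1$, and the net contribution of shell $j$ changes from $(j+1)n_j$ to $(j-1)n_j$. The contribution of the first shell cancels completely, as Kohn's theorem requires.

The shift is appreciable in practice. For $^{87}$Rb with $\omega_\perp/2\pi=3280$~Hz \cite{Amerongen,Davis}, $g\approx0.056$. At $T=2.4$, one of the temperatures analyzed in \cite{CGP}, the series
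\begin{equation}
N_1(0)=\frac1\lambda\sum_{l\ge1}\frac{l^{-1/2}}{e^{l/T}-1}\approx1.84
\end{equation}
gives $\Sigma\approx0.21$. The width of the crossover is $\delta^2\approx0.26$. To leading order, a fit with $\mu$ as a free parameter returns $\mu-\Sigma$, so this discrepancy is largely hidden in fitted profiles.

\subsubsection{Comparison to work of Cockburn \etal\ \cite{CGP}}

The quasi-1D SGPE of \cite{CGP} uses $\mu_0=\sqrt{1+2s}-1$, together with a cutoff at an energy of order $\hbar\omega_\perp$. It then adds the ideal-gas density $n_\perp$. Near the crossover, the cutoff changes the closed loop of the classical field by a constant $\nu_c$. For a sharp momentum cutoff, $\nu_c=-2T/(\pi k_c)$. This constant replaces $\nu_0$ in the density and $N_0$ in the tadpole. Equation~\eqref{closed} then gives
\begin{equation}
n-n_{\rm q1D}=(\nu_0-\nu_c)[1-2F''(x)]-2N_1F''(x)+O(\delta),
\end{equation}
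with $\nu_0$ and $N_1$ evaluated at $\mu=0$.

No choice of cutoff removes this error. Agreement for $x\to-\infty$, where $F''\to0$, forces $\nu_c=\nu_0$, and this leaves Eq.~\eqref{dn}.

At fixed $\mu>0$, the variational form of $\mu_0$ leaves a relative error that is numerically small but does not vanish as $g\to0$. Moreover, $n_\perp$ diverges at $\mu=1$, where the gap $1-\mu$ of the ideal first shell closes. The true dipole gap remains equal to one, and Eq.~\eqref{SGPE} has no such singularity. Table~\ref{tab} collects these comparisons.

\begin{table}[t]
\begin{tabular}{l|c|c|c}
Regime & MYY \cite{Amerongen} & Quasi-1D SGPE \cite{CGP} & Eq.~\eqref{SGPE}\\
\hline\hline
$\mu<0$ & $g$ & $1$ & $g^2$\\
$|\mu|\lesssim\delta^2$ & $g^{1/3}$ & $g^{1/3}$ & $g^{4/3}$\\
$0<\mu<1$ & $1$ & $1$ & $g^2$\\
$\mu\ge1$ & undefined & undefined & $g^2$\\
\hline
\end{tabular}
\caption{Order of the relative error in $n(\mu,T)$ as $g=2a/l_\perp\to0$ at fixed $T$, up to logarithms. The chemical potential is held fixed except in the second row.}
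\label{tab}
\end{table}

\subsection{Density fluctuations}

\subsubsection*{Comparison to work of Armijo \etal\ \cite{Armijo10,Armijo11}}

These experiments record the moments of the atom number against the mean density, so that $\mu$ is eliminated. For long pixels, Eqs.~\eqref{moments} and \eqref{closed} give the crossover curves in parametric form:
\begin{align}
n&=n_b(0)+\frac{T}{\delta}\left[F'+\kappa\delta^2G'+O(\delta^3)\right],\nonumber\\
\langle\delta N^2\rangle&=\frac{\Delta T}{g}\left[F''+\kappa\delta^2G''+O(\delta^3)\right],\label{param}\\
\langle\delta N^3\rangle&=\frac{\Delta T^2}{g\delta^2}\left[F'''+\kappa\delta^2G'''+O(\delta^3)\right],\nonumber
\end{align}
where all functions have the argument $\tilde x$. The $O(\delta^3)$ terms follow by differentiating Eq.~\eqref{closed} in full.

The shift $\Sigma$ has dropped out of these curves. This helps to explain why the MYY model describes the measured crossover so well \cite{Armijo11}, despite Eq.~\eqref{dn}. Its first error in these curves is the missing three-body term, of relative order $\delta^2$.

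The scheme of \cite{CGP} contains such a term, but with the coefficient $1/6$ in place of $\kappa\approx0.144$. For $\delta^2\ll\mu\ll1$ we have $G\simeq\tilde x^3$, and the mean-field part of the variance becomes $(\Delta T/g)(1+6\kappa\mu)$. The slope is $3\ln(4/3)\approx0.86$, compared with zero in the MYY model and one in \cite{CGP}. For larger $\mu$, Eq.~\eqref{obs} gives the variance including both its thermal and its quantum corrections.

\section{Conclusions}

In conclusion, we have derived a cutoff-free 1D stochastic Gross-Pitaevskii equation for the equilibrium of a Bose gas in a harmonic waveguide. It determines $\mu(n,T)$ with an error of order $(a/l_\perp)^2\hbar\omega_\perp$, up to a logarithm, throughout the quasi-condensate and dimensional crossovers. At the quasi-condensate crossover, it improves on the existing hybrid models by a full power of $a/l_\perp$. It also remains valid for $\mu\ge\hbar\omega_\perp$, where they cannot be used.

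The comparison showed that (i) the neglected mean field of the excited atoms affects the density at the same order as those atoms themselves, and that (ii) it is absorbed, to leading order, when $\mu$ is fitted or eliminated. Equation~\eqref{cMYY} allows the corrections to be added to existing Yang-Yang analyses.

These results are asymptotic in $a/l_\perp$, with error coefficients that depend on temperature and have not been computed. In the example above $\delta\approx0.5$, so the numerical accuracy at experimental parameters still needs to be tested against data or quantum Monte Carlo calculations; we have made no such test. Only the stationary state of Eq.~\eqref{SGPE} has been matched to the 3D gas, and a comparable treatment of the dynamics is left for future work.

\end{document}
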